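# Derivational logics with the difference modality: metric spaces, the real line and polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudinov and Shehtman proved that $\mathbf{DT_1CK}$ is the logic of $\mathbb R^n$, $n\ge2$, in the language with the derivational and the difference modalities. We show that it is the logic of every metric space in which it is valid. We settle the remaining case $n=1$ by an explicit axiomatization. The logic of every compact polyhedron without isolated points has the finite model property and is PSPACE-complete; it is finitely axiomatizable exactly when no edge is a maximal simplex. For locally connected continua, both the finite model property and decidability can fail.

## 1. Introduction

When the modal diamond is read as closure, all dense-in-themselves metric spaces have the logic $\mathbf{S4}$ [MT, RS]. The derivative makes finer distinctions. The derivational logic (d-logic) of $\mathbb R^n$ is $\mathbf{D4}+Ku$ for $n\ge2$ and $\mathbf{D4}+Ku_2$ for $n=1$ [Sh, LB].

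Kudinov and Shehtman added the difference modality and called the resulting logics *dd-logics*. Their central theorem [KS, Theorem 11.5] says that the dd-logic of $\mathbb R^n$, $n\ge2$, is $\mathbf{DT_1CK}$. Its proof uses Euclidean balls and shells.

Goldblatt and Hodkinson [GH17] later extended the completeness of $\mathbf{D4}+Ku$, also with the universal and tangled modalities, to arbitrary dense-in-themselves metric spaces. They treated the line in [GH16]. The languages of these two papers cannot say that a set is a singleton.

For the line with closure and difference, Kudinov proved non-finite axiomatizability [Ku] and the finite model property (fmp); see [KS, Section 12]. The dd-logic of $\mathbb R$ is PSPACE-complete by [Re]. Its axiomatization and its fmp are left open in [KS].

We prove the following.

* $\mathbf{DT_1CK}$ is the greatest dd-logic of a dense-in-itself metric space, and it is the logic of every metric space validating it (Theorem 5.1). Separability, completeness and local connectedness are not needed.
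* The dd-logics of the line and the circle are axiomatized by explicit parity axioms (Theorem 6.2). Together with the first result, this determines the dd-logics of all connected metrizable manifolds of positive dimension.
* The dd-logic of every locally finite polyhedron without isolated points has the fmp (Theorem 5.3). In the compact case we give a recursive axiomatization, a criterion of finite axiomatizability, and PSPACE-completeness (Sections 7, 8).
* Locally connected continua have continuum many dd-logics without the fmp (Theorem 9.1).

Several ingredients have earlier sources. Lemma 3.2 is a form of the dissection lemma of [MT, RS, GH17]. The filtration in Section 4 refines that of [KS, Section 10]. Our frame formulas are in the tradition of Jankov–Fine formulas [CZ] and stable canonical rules [BBI]. The use of Euler trails and of variable counting follows Kudinov's work on the line. Section 9 adapts the use of closed formulas in [BLB].

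The plan is as follows. Section 2 fixes notation. Section 3 contains the main tool, which turns a rough map from a space to a finite frame into a dd-morphism. Section 4 supplies the finite frames. Sections 5–9 give the results, and Section 10 relates them to the questions in [KS].

## 2. Basic notions

Unless stated otherwise, $X$ is a nonempty dense-in-itself metric space with distance $\rho$. Closure and derivative are denoted by $\mathbf C$ and $\mathbf d$. The diamond $\Diamond$ is interpreted as $\mathbf d$, and $[\ne]\varphi$ means that $\varphi$ holds at all other points. The set of formulas valid in $X$ is $\mathbf{Ld}_{\ne}(X)$. We put
$$\overline\Box\varphi=\varphi\wedge\Box\varphi,\qquad [\forall]\varphi=\varphi\wedge[\ne]\varphi,\qquad \partial\varphi=\overline\Diamond\varphi\wedge\overline\Diamond\neg\varphi ,$$
where $\overline\Diamond$, $\langle\exists\rangle$, $\langle\ne\rangle$ denote the duals of $\overline\Box$, $[\forall]$, $[\ne]$.

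The normal logic $\mathbf{DT_1}$, valid in every such $X$, has the axioms
$$\Box p\to\Box\Box p,\quad \Diamond\top,\quad [\forall]p\to[\ne][\ne]p,\quad \langle\ne\rangle[\ne]p\to p,\quad [\ne]p\to\Box p\wedge[\ne]\Box p .$$

An *exclusive family* is a finite family of formulas $Q_i=q_i\wedge\bigwedge_{j\ne i}\neg q_j$. Different families use different variables. Put
$$Ku_n=\Box\bigvee_{i=0}^n\overline\Box Q_i\to\bigvee_{i=0}^n\Box\neg Q_i,\qquad AC_n=[\forall]\bigvee_{i=0}^n\overline\Box Q_i\to\bigvee_{i=0}^n[\forall]\neg Q_i .$$
The axiom $Ku_1$ is interdeducible with
$$Ku(p)=\Box(\overline\Box p\vee\overline\Box\neg p)\to\Box p\vee\Box\neg p,$$
and $AC_1$ with the connectedness axiom of [KS]. Let
$$\mathbf{DT_1CK}=\mathbf{DT_1}+AC_1+Ku,\qquad \mathbf{DT_1CK_2}=\mathbf{DT_1}+AC_1+Ku_2 .$$

The *degree* $\deg x$ of $x\in X$ is the supremum of those $n$ for which some punctured open neighbourhood of $x$ splits into $n$ disjoint open sets, each having $x$ as a limit point. By the truth definition, $Ku_n$ is refutable at $x$ iff $\deg x>n$. Likewise, $AC_n$ is valid iff $X$ has at most $n$ components. An *arc point* is a point with an open neighbourhood homeomorphic to $\mathbb R$.

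A *frame* is a triple $F=(W,R,N)$, where $R$ is serial and transitive and $N$ is a set of points without $R$-predecessors. The points of $N$ are called *nominals*. The relation for $[\ne]$ is $R_D=W^2-\{(u,u):u\in N\}$. These are exactly the rooted $\mathbf{DT_1}$-frames [KS, Section 4].

Let $\Lambda\supseteq\mathbf{DT_1}$ be a logic. A *$\Lambda$-model* is a model on a frame in which all theorems of $\Lambda$ are true. The axioms of $\mathbf{DT_1}$ are canonical, so every $\Lambda$-consistent formula is satisfied in a $\Lambda$-model.

From now on $F$ is finite. We write $\overline R$ for the reflexive closure of $R$, and $\mathrm{Max}$ for the union of the maximal clusters. A set $H\subseteq W$ is *generated* if $R(H)\subseteq H$. Connectedness and components in $W$ refer to $R\cup R^{-1}$. A *block* is a nonempty connected generated set. We put
$$\deg w=\text{the number of components of }R(w),\qquad \deg H=\max_{w\in H}\deg w .$$
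Reflexive points have degree 1.

Removing nominals of degree 1 from a block leaves a block. Indeed, a path through such a nominal $u$ can be rerouted through $R(u)$.

For $g:X\to W$ put
$$\lambda_g(x)=\{w:x\in\mathbf d\,g^{-1}(w)\}.$$
This is the image of every sufficiently small punctured neighbourhood of $x$. If $\lambda_g(x)\subseteq R(g(x))$ for all $x$, then preimages of generated sets are open.

We say that $g$ is *d-morphic at $x$* if $\lambda_g(x)=R(g(x))$, and that $g$ is a *d-morphism* if this holds everywhere. A d-morphism maps open sets onto generated sets and nonempty connected open sets onto blocks. It also satisfies $\deg g(x)\le\deg x$.

A *dd-morphism* is a d-morphism under which each nominal has exactly one preimage and each other point has at least two. If one exists, we write $X\twoheadrightarrow F$. Pulling a valuation back along a dd-morphism preserves truth, so $X\twoheadrightarrow F$ implies that $F$ validates $\mathbf{Ld}_{\ne}(X)$ [KS, Section 6].

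## 3. Sketches and dd-morphisms

Every dense-in-itself metric space is the union of two disjoint dense sets [He], and hence of any given finite number of them. We say that $g$ *fills* a subspace $Y$ with a cluster $C$ if $g(Y)\subseteq C$ and $Y\cap g^{-1}(w)$ is dense in $Y$ for every $w\in C$. So any dense-in-itself subspace can be filled with any cluster. A map filling an open set with a maximal cluster is d-morphic on that set.

**Lemma 3.1.**

1. If $O$ is nonempty and open and $K\subseteq\mathbf CO-O$ is closed, then there is $I\subseteq O$ with $|I|\ge2$ and $\mathbf dI=K$.
2. Suppose $I\cap\mathbf dI=\varnothing$. For $y\in I$ let $B_y$ be an open ball about $y$ of radius $\varepsilon_y\le\frac13\rho(y,I-\{y\})$. Then these balls have disjoint closures. Every point outside $\mathbf dI$ has a neighbourhood meeting at most one of them, and every neighbourhood of a point of $\mathbf dI$ contains infinitely many of them.

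*Proof.* (1) Let $Z_n$ be a maximal subset of $\{y\in O:\rho(y,K)<1/n\}$ with mutual distances at least $1/n$. Then $\mathbf dZ_n=\varnothing$, and each point of $K$ is within $2/n$ of $Z_n$. Take $\bigcup_nZ_n$ together with any two points of $O$.

(2) If $z\in\mathbf CB_y$, $z'\in\mathbf CB_{y'}$ and $y\ne y'$, then
$$\varepsilon_y\le\tfrac13\rho(y,y')\le\rho(z,z').$$
So the closures are disjoint. Moreover, if the $\eta$-ball about $x$ meets two of the balls, then every ball that it meets lies within $5\eta$ of $x$. Both remaining claims follow. ∎

**Lemma 3.2.** For any open ball $B$ and any $r\ge1$ there are disjoint open sets $G_1,\dots,G_r\subseteq B$ such that $K=\mathbf CB-\bigcup_iG_i$ is nonempty, dense-in-itself, and contained in every $\mathbf CG_i$.

*Proof.* We construct a tree of balls coloured by $1,\dots,r$, with the root $B$.

Given a ball $U$ of the tree with centre $z$, put $K_U=(\mathbf CU-U)\cup\{z\}$. Apply Lemma 3.1 to $U-\{z\}$ and $K_U$, taking the balls $B_y$ with closures in $U-\{z\}$. In every $B_y$ but one, place $r$ balls with disjoint closures, one of each colour, of radius at most half that of $U$. These are the children of $U$.

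Let $G_U$ be $U-\{z\}$ minus the closures of the children. The sets $G_U$ are open, nonempty and pairwise disjoint, and they contain no centre of a ball of the tree. Let $G_i$ be the union of the $G_U$ with $U$ of colour $i$.

A point of $K$ lies in some $K_U$ or in the closures of arbitrarily small balls of the tree. In both cases each of its neighbourhoods contains a ball of the tree. That ball meets every $G_i$ and contains infinitely many centres, all of which lie in $K$. ∎

For a block $H$ define an open set $X_H$ by
$$X_H=\begin{cases}X&\text{if }\deg H=1,\\ \text{the set of arc points}&\text{if }\deg H=2,\\ \varnothing&\text{otherwise.}\end{cases}$$
Thus $H'\subseteq H$ implies $X_{H'}\supseteq X_H$.

Call $H$ *implantable* if, for every nonempty open $O\subseteq X_H$ and every maximal cluster $C\subseteq H$, there is a d-morphism $h:X\to W$ with $h(O)=H$ and $h(X-O)\subseteq C$.

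**Lemma 3.3 (Implantation lemma).** Let $g:X\to W$ and finitely many triples $(O_i,K_i,H_i)$ be given, and put $O=\bigcup_iO_i$. Suppose that for each $i$:

* $H_i$ is an implantable block;
* $O_i\subseteq X_{H_i}$ is a nonempty open set, filled by $g$ with a maximal cluster $C_i\subseteq H_i$;
* $K_i\subseteq\mathbf CO_i-O$ is closed.

Then there is $f:X\to W$ such that:

1. $f(x)\ne g(x)$ only if $x\in O_i$ and $f(x)\in H_i$ for some $i$;
2. $f$ is d-morphic on $O$ and takes every value in $H_i$ at least twice on $O_i$;
3. $\lambda_f(x)=\lambda_g(x)\cup\bigcup\{H_i:x\in K_i\}$ for $x\notin O$.

*Proof.* Choose $I_i\subseteq O_i$ with $|I_i|\ge2$ and $\mathbf dI_i=K_i$. The set $I=\bigcup_iI_i$ misses $\mathbf dI$, so we can choose balls $B_y$ as in Lemma 3.1(2). For each pair $(y,i)$ with $y\in I_i$, take a ball $B_{yi}$ with closure in $B_y\cap O_i$, keeping all these closures disjoint. Take a d-morphism $h_{yi}$ sending $B_{yi}$ onto $H_i$ and its complement into $C_i$.

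Let $f=h_{yi}$ on $B_{yi}$, and $f=g$ elsewhere. Then (1) and the last part of (2) hold.

The balls form a locally finite family in $O$. So near a point of $O$ the map $f$ coincides with $g$ or with some $h_{yi}$, unless the point is on the boundary of some $B_{yi}$. In that case both $g$ and $h_{yi}$ fill a neighbourhood of the point with $C_i$, and so does $f$. This proves (2).

Let $x\notin O$, and apply Lemma 3.1(2) to $I_i$. If $x\notin K_i$, a neighbourhood of $x$ misses all the $B_{yi}$. If $x\in K_i$, every neighbourhood of $x$ contains one of them. Since $g(B_{yi})\subseteq H_i=f(B_{yi})$, we obtain (3). ∎

**Lemma 3.4.** Every block is implantable.

*Proof.* We use induction on $|H|$. Let $O$ and $C$ be given. Since $O\neq\varnothing$, we have $\deg H\le2$. If $H=C$, fill $X$ with $C$. Otherwise there are four cases.

(i) *$H$ has no root.* Start with a map $h$ filling $X$ with $C$. If $h(O)\ne H$, connectedness gives $w\in H-h(O)$ and a maximal cluster $C'\subseteq R(w)\cap h(O)$. Lemma 3.3 for the triple $(O\cap h^{-1}(C'),\varnothing,\overline R(w))$ gives a d-morphism with a larger image of $O$. Repeat until this image is $H$.

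(ii) *$H$ has a reflexive root.* Let $D$ be the root cluster and $H_1,\dots,H_r$ the components of $H-D$. Apply Lemma 3.2 to a ball $B$ with $\mathbf CB\subseteq O$. Fill $K$ with $D$, each $G_i$ with a maximal cluster of $H_i$, and $X-\mathbf CB$ with $C$. Apply Lemma 3.3 to the triples $(G_i,K,H_i)$. The resulting map $f$ has $\lambda_f(x)=H$ for $x\in K$, and it is d-morphic at the other points as well.

(iii) *$H$ has an irreflexive root $w$ of degree 1.* Send a point $a\in O$ to $w$ and fill $X-\{a\}$ with $C$. Apply Lemma 3.3 to $(O-\{a\},\{a\},R(w))$.

(iv) *$H$ has a root $w$ of degree 2.* Let $H_1\supseteq C$ and $H_2$ be the components of $R(w)$. The set $O$ consists of arc points, so we can identify an open subset $J\subseteq O$ with $\mathbb R$. Its segment $[0,1]$ is compact, hence closed in $X$. Send $0$ and $1$ to $w$. Fill $(0,1)$ with a maximal cluster of $H_2$, and $X-[0,1]$ with $C$. Apply Lemma 3.3 to the triples
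$$(J-[0,1],\{0,1\},H_1),\qquad ((0,1),\{0,1\},H_2).\qquad ∎$$

**Definition 3.5.** For $g:X\to W$ and a block $H$ put
$$O_g(H)=X_H\cap g^{-1}(H\cap\mathrm{Max}).$$
The map $g$ is a *sketch* of $F$ if:

* (S1) $\lambda_g(x)\subseteq R(g(x))$ for all $x$;
* (S2) $x\in\mathbf C\,O_g(H)$ for all $x$ and all components $H$ of $R(g(x))$;
* (S3) every nominal has exactly one preimage, and every other point either has at least two preimages or lies in a block $H\subseteq W-N$ with $O_g(H)\ne\varnothing$.

**Proposition 3.6.** If $F$ has a sketch on $X$, then $X\twoheadrightarrow F$.

*Proof.* For each maximal cluster $C$, redefine the sketch $g$ so that it fills the open set $g^{-1}(C)$ with $C$. It remains a sketch.

For every block $H\subseteq W-N$ put
$$Z_H=\{x:g(x)\notin\mathrm{Max},\ H\subseteq R(g(x))\}.$$
This set is closed, because its complement is the preimage of a generated set. For each maximal cluster $C\subseteq H$ put $O_{HC}=X_H\cap g^{-1}(C)$. Apply Lemma 3.3 to all triples
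$$(O_{HC},\ Z_H\cap\mathbf CO_{HC},\ H)\qquad\text{with }O_{HC}\ne\varnothing .$$
Maximal clusters are blocks of degree 1, so here $O=g^{-1}(\mathrm{Max})$.

The resulting map $f$ is d-morphic on $O$. Let $x\notin O$. Then $f(x)=g(x)$, and $\lambda_f(x)\subseteq R(g(x))$ by (S1) and the definition of $Z_H$. The converse inclusion follows from (S2).

The fibres of nominals are unchanged, and no point outside $\mathrm{Max}$ loses a preimage. Every point of a block $H\subseteq W-N$ with $O_g(H)\ne\varnothing$ gets at least two preimages; this includes every maximal cluster in the range of $g$. By (S3), $f$ is a dd-morphism. ∎

## 4. Frame formulas and filtration

Take a variable $p_w$ for each $w\in W$, and write $p_H=\bigvee_{w\in H}p_w$. For a block $H$ let
$$H^*=\{w\in H:\deg w=\deg H\}.$$

**Definition 4.1.** The formula $\delta(F)$ is the conjunction of all $\langle\exists\rangle p_w$ and of the following formulas, each prefixed by $[\forall]$:

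* (δ1) exactly one $p_w$ is true;
* (δ2) $p_w\to\Box p_{R(w)}$;
* (δ3) $\Diamond p_{\mathrm{Max}}$;
* (δ4) $p_w\to\Diamond p_{H^*}$, for every component $H$ of $R(w)$;
* (δ5) $p_w\to[\ne]\neg p_w$ for $w\in N$, and $p_w\to\langle\ne\rangle p_w$ for $w\notin N$.

The frame $F$ is *admissible* for $\Lambda$ if $\delta(F)$ is $\Lambda$-consistent.

Note that $\delta(F)$ is true in $F$ under the valuation $p_w\mapsto\{w\}$.

**Lemma 4.2.** Let $F$ be admissible for $\Lambda\supseteq\mathbf{DT_1}$.

1. If $Ku_n\in\Lambda$, all points of $F$ have degree at most $n$.
2. If $\Box Ku\in\Lambda$, points of degree at least 2 have no predecessors.
3. If $AC_n\in\Lambda$, then $W$ has at most $n$ components.

*Proof.* Take a $\Lambda$-model of $\delta(F)$. Suppose that $R(w)$ splits into nonempty generated sets $H_0,\dots,H_n$. By (δ2) and (δ4), the instance of $Ku_n$ with $q_i:=p_{H_i}$ fails wherever $p_w$ holds. This gives (1), and (3) is analogous.

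Suppose that a component $H$ of some $R(w)$ has $\deg H\ge2$. By (δ4), some point of the model has a successor satisfying $p_v$ with $\deg v\ge2$. An instance of $Ku$ fails at that successor. This gives (2). ∎

**Proposition 4.3.** If $\Lambda\supseteq\mathbf{DT_1}$ and $\varphi\notin\Lambda$, then $\varphi$ is refuted in a finite frame admissible for $\Lambda$.

*Proof.* Let $M$ be a $\Lambda$-model refuting $\varphi$. A *description* over a finite set of formulas is a conjunction containing, for each of them, either the formula or its negation. Descriptions over the variables of $\varphi$ will be called *atoms*. For a nonempty set $c$ of atoms put
$$\mu_c=\overline\Box\Bigl(\bigvee c\wedge\bigwedge_{a\in c}\Diamond a\Bigr).$$

(a) *Every point $x$ has a successor satisfying some $\mu_c$.* Choose a successor $y$ of $x$ for which the set $c$ of atoms true at successors of $y$ is minimal. Then all successors of $y$ satisfy $\mu_c$.

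(b) *Two points satisfying $\mu_c$ and the same atom agree on all formulas in the variables of $\varphi$.* This is proved by induction. For $\Box\psi$, both points see only $\mu_c$-points, and they see exactly the atoms in $c$. For $[\ne]\psi$, each of the two points has an $R_D$-successor agreeing with it on $\psi$. So it satisfies $[\ne]\psi$ iff $\psi$ is true everywhere.

Let $\Psi_0$ consist of all $\mu_c$. Obtain $\Psi_{i+1}$ from $\Psi_i$ by adding $\Diamond\psi$ for all descriptions $\psi$ over $\Psi_i$. Filter $M$ through the subformulas of $\Psi_3\cup\{\varphi\}$, with the quotient map $g:M\to W$. For $\Box$ use the transitive closure of the least filtration, and for $[\ne]$ use the least filtration.

An $R_D$-irreflexive class consists of a single nominal of $M$, and so has no predecessors. Thus we obtain a finite frame $F$. By the filtration lemma, $g$ preserves the truth of the filtering formulas. In particular, $F$ refutes $\varphi$.

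Substitute for $p_w$ the description defining the class $w$. It suffices to show that this instance of $\delta(F)$ is true in $M$. The conjuncts $\langle\exists\rangle p_w$, (δ1), (δ2) and (δ5) are immediate. By (b), the image of the set of $\mu_c$-points, if nonempty, is a maximal cluster. By (a), all maximal clusters arise in this way, and (δ3) holds.

It remains to check (δ4). Put $\kappa(v)=R(v)\cap\mathrm{Max}$. This set is determined by the truth values of $\Psi_1$ at $v$. Hence the family $\{\kappa(u):u\in R(v)\}$ is determined by those of $\Psi_2$. Two points of $R(v)$ lie in the same component iff they are joined by a sequence in $R(v)$ whose consecutive members have intersecting $\kappa$-sets. So $\deg v$ is also determined by the truth values of $\Psi_2$ at $v$.

Now let $H$ be a component of $R(g(x))$ and let $v\in H^*$. Since $g$ preserves $\Psi_3$, the point $x$ has a successor $y$ such that $g(y)$ agrees with $v$ on $\Psi_2$. Then $\kappa(g(y))=\kappa(v)$ and $\deg g(y)=\deg v$. Therefore $g(y)\in H^*$. ∎

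## 5. The dd-logics of metric spaces

**Theorem 5.1.** For every dense-in-itself metric space $X$,
$$\mathbf{Ld}_{\ne}(X)\subseteq\mathbf{DT_1CK}.$$
Equality holds iff $X$ is connected and all its points have degree 1.

*Proof.* Let $\varphi\notin\mathbf{DT_1CK}$. By Proposition 4.3 and Lemma 4.2, $\varphi$ is refuted in a connected frame $F$ all of whose points have degree 1. Then $W-N$ is a block, and Lemma 3.4 gives a d-morphism $h$ from $X$ onto $W-N$.

For $u\in N$ choose distinct points $x_u$ in the nonempty open sets $h^{-1}(R(u)\cap\mathrm{Max})$, and change the value at $x_u$ to $u$. Finitely many changes do not affect $\lambda_h$, so the new map is a sketch. Hence $X\twoheadrightarrow F$ and $\varphi\notin\mathbf{Ld}_{\ne}(X)$.

Equality is therefore equivalent to the validity of $AC_1$ and $Ku$ in $X$. ∎

In particular, $\mathbf{DT_1CK}$ is the logic of every convex subset of a real normed space that is not contained in a line. It is also the logic of every connected metrizable manifold of dimension at least 2, with or without boundary.

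**Definition 5.2.** The space $X$ is *tame* if there is $S\subseteq X$ with $\mathbf dS=\varnothing$ such that every point outside $S$ has degree 1 or is an arc point.

Every locally finite polyhedron without isolated points is tame: take the set of vertices for $S$.

**Theorem 5.3.** Let $X$ be tame. For a finite frame $F$, we have $X\twoheadrightarrow F$ iff $\delta(F)$ is satisfiable in $X$. Moreover,
$$\mathbf{Ld}_{\ne}(X)=\mathbf{DT_1}+\{\neg\delta(F):X\not\twoheadrightarrow F\},$$
and this logic is determined by the finite dd-morphic images of $X$. In particular, it has the fmp.

*Proof.* If $X\twoheadrightarrow F$, pull back the valuation $p_w\mapsto\{w\}$.

Conversely, a valuation satisfying $\delta(F)$ in $X$ defines a surjection $g:X\to W$. We show that it is a sketch. Conditions (S1) and (S3) follow from (δ2) and (δ5). By (δ2) and (δ4), $\deg g(y)\le\deg y$ for all $y$. Consequently
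$$g^{-1}(H^*)-S\subseteq X_H$$
for every block $H$. Indeed, this is trivial if $\deg H=1$. If $\deg H\ge2$, a point of the left-hand side must be an arc point, and then $\deg H=2$.

Let $H$ be a component of $R(g(x))$. By (δ4) and $\mathbf dS=\varnothing$, the point $x$ is in the closure of the open set $X_H\cap g^{-1}(H)$. By (δ3), the set $g^{-1}(\mathrm{Max})$ is dense. This gives (S2), and Proposition 3.6 applies.

Let $\Lambda$ be the logic on the right-hand side. We have just shown that $\Lambda\subseteq\mathbf{Ld}_{\ne}(X)$. If $\varphi\notin\Lambda$, take a frame $F$ admissible for $\Lambda$ that refutes $\varphi$. Then $\neg\delta(F)\notin\Lambda$, so $X\twoheadrightarrow F$. Hence $\varphi\notin\mathbf{Ld}_{\ne}(X)$. ∎

## 6. The dd-logics of the line and the circle

A *route* in $F$ is a sequence $C_0,w_1,C_1,\dots,w_l,C_l$, where $l\ge0$, with the following properties:

* the $C_i$ are maximal clusters, and $C_{i-1}\cup C_i\subseteq R(w_i)$;
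* every component of $R(w_i)$ contains $C_{i-1}$ or $C_i$.

The points $w_i$ are its *links*.

**Lemma 6.1.** In a block $H$ with $\deg H\le2$, any two maximal clusters are joined by a route in $H$ each of whose links is reflexive or has degree 2.

*Proof.* Being joined in this way is an equivalence relation. Comparable points see a common maximal cluster. So it suffices to show that, for each $w\in H$, all maximal clusters in $R(w)$ are equivalent. We use induction on $|\overline R(w)|$.

If $w$ is reflexive, use it as the only link. Otherwise the induction hypothesis applies to all points of $R(w)$, and so the maximal clusters within one component of $R(w)$ are equivalent. If there are two components, the link $w$ joins them. ∎

For an exclusive family $Q_1,\dots,Q_n$ put
$$Sw_n(p)=[\forall]\Bigl(\partial p\to\Diamond p\wedge\Diamond\neg p\wedge\bigvee_{i=1}^nQ_i\Bigr)\wedge\bigwedge_{i=1}^n\langle\exists\rangle(\partial p\wedge Q_i\wedge[\ne]\neg Q_i).$$
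This says that the boundary of $p$ consists of exactly $n$ points, named by the $Q_i$, and that each of them is a limit of both $p$ and $\neg p$. On a line or a circle, the truth value of $p$ then switches exactly $n$ times.

In the next theorem $P_1,P_2,P_3$ is an exclusive family, and each occurrence of $Sw$ has its own auxiliary variables.

**Theorem 6.2.**

1. The dd-logic of $\mathbb R$, and also of $[0,1)$ and of $[0,1]$, is
$$\mathbf{DT_1CK_2}+\{\neg(Sw_k(P_1)\wedge Sw_m(P_2)\wedge Sw_n(P_3)):k,m,n\text{ odd}\}.$$
2. The dd-logic of the circle is
$$\mathbf{DT_1CK_2}+\{\neg Sw_n(p):n\text{ odd}\}.$$

Both logics have the fmp.

*Proof.* These spaces are connected, and their points have degree at most 2. On the circle the number of switches is even. On an interval, a set with an odd number of switches contains a nondegenerate initial or final subinterval, and three disjoint sets cannot all do so. This proves soundness.

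Let $\Lambda$ be one of the two logics and let $F$ be admissible for $\Lambda$. By Proposition 4.3, it suffices to show that $X\twoheadrightarrow F$ for the corresponding spaces $X$. By Lemma 4.2, $F$ is connected and its points have degree at most 2.

Define a multigraph $\Gamma$. Its vertices are the components of $W-N$, and its edges are the nominals. The edge $u$ joins the vertices meeting $R(u)$; it is a loop if there is only one such vertex. The graph $\Gamma$ is connected.

Consider a $\Lambda$-model of $\delta(F)$ and a vertex $v$ of odd valency. Let $v^+\subseteq W$ consist of the points of $v$ and the loops at $v$. Let $u_1,\dots,u_n$ be the other edges at $v$, so that $n$ is odd. By (δ2) and (δ4), $\partial p_{v^+}$ holds exactly where some $p_{u_i}$ holds, and $\Diamond p_{v^+}\wedge\Diamond\neg p_{v^+}$ holds there too. By (δ5), the formula $Sw_n(p_{v^+})$ is true after the substitution $q_i:=p_{u_i}$.

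The sets $v^+$ are pairwise disjoint. So $\Gamma$ has at most two odd vertices in case (1), and none in case (2). By Euler's theorem there is a trail
$$v_0,u_1,v_1,\dots,u_s,v_s$$
that visits all vertices and uses every edge exactly once. In case (2) it can be chosen closed.

For each $i$ choose maximal clusters $C_i^-\subseteq v_{i-1}$ and $C_i^+\subseteq v_i$ such that $C_i^-,u_i,C_i^+$ is a route. Join $C_i^+$ to $C_{i+1}^-$ inside $v_i$ by Lemma 6.1. In case (2) also join $C_s^+$ to $C_1^-$. If $s=0$, just take one maximal cluster. We obtain a route $C_0,w_1,\dots,w_l,C_l$ in which every nominal occurs exactly once, and every vertex of $\Gamma$ contains some $C_i$. In case (2), $C_0=C_l$.

Choose $l$ consecutive arc points of $X$ and send them to $w_1,\dots,w_l$. Send the complementary intervals, in order, to points of $C_0,\dots,C_l$. On the circle the first and the last interval coincide. Every $X_H$ contains all arc points, so this map is a sketch. Hence $X\twoheadrightarrow F$. ∎

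Thus connected metrizable manifolds of positive dimension, with or without boundary, have exactly three dd-logics:
$$\mathbf{Ld}_{\ne}(\mathbb R)\subsetneq\mathbf{Ld}_{\ne}(S^1)\subsetneq\mathbf{DT_1CK}.$$

**Corollary 6.3.** Consider the connected spaces obtained from finitely many disjoint closed discs by attaching finitely many segments, with all their ends at distinct points of the discs. The dd-logic of this class is $\mathbf{DT_1CK_2}$.

*Proof.* These spaces are connected and all degrees are at most 2, so the logic is valid in them.

Given an admissible frame $F$, form $\Gamma$ as above. Take a disc for every vertex and a segment for every edge, and attach one additional segment by both ends to each disc. Send the disc of $v$ and its additional segment to a point of a maximal cluster $C_v\subseteq v$. Along the segment of an edge $u$ from $v$ to $v'$, lay out a route from $C_v$ to $C_{v'}$ that contains $u$ once and no other nominal. This is a sketch; the additional segments ensure (S3). ∎

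## 7. Compact polyhedra and finite axiomatizability

In this and the next section $X$ is a compact polyhedron in a Euclidean space, without isolated points. We fix a triangulation with the vertex set $S$. An edge is *free* if it is a maximal simplex.

A small ball about a point $x$ is a cone with apex $x$. The components of the punctured ball are the *branches* at $x$.

For a finite set $P\supseteq S$, the components of $X-P$ are called *pieces*. A piece $U$ is of one of two kinds:

* a *thin* piece is an open interval in a free edge, and we put $k_U=2$;
* a *thick* piece consists of points of degree 1, and we put $k_U=1$.

Every branch at a point of $P$ lies in a piece, and every piece contains such a branch. Adding a point to $P$ either cuts a thin piece in two, or leaves a thick piece connected and gives it one more branch. So the possible incidence structures of points, branches and pieces are easily listed from the triangulation.

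**Definition 7.1.** A *plan* of $F$ on $X$ consists of a finite set $P\supseteq S$, a map $g:P\to W$, a block $H_U$ for each piece $U$, and a block $H_\beta$ for each branch $\beta$ at a point of $P$, such that:

* (P1) $H_U\cap N=\varnothing$ and $\deg H_U\le k_U$;
* (P2) $H_\beta\subseteq H_U$ whenever $\beta\subseteq U$, and $R(g(x))$ is the union of the $H_\beta$ over the branches at $x$;
* (P3) every nominal has exactly one $g$-preimage, and every other point has at least two or lies in some $H_U$.

**Proposition 7.2.** $X\twoheadrightarrow F$ iff $F$ has a plan on $X$. In that case there is a plan with $|P|\le|S|+|N|$. Hence the axiomatization in Theorem 5.3 is recursive.

*Proof.* Given a dd-morphism $f$, take $P=S\cup f^{-1}(N)$, $g=f|P$, $H_U=f(U)$ and $H_\beta=f(\beta)$, with sufficiently small branches.

Conversely, we extend the map $g$ of a plan to a sketch. Take the branches in disjoint small balls of radius $\varepsilon$. Choose a maximal cluster $C_U\subseteq H_U$ for every piece.

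For a branch $\beta\subseteq U$ at $x$, Lemma 6.1 gives a route $C_0,w_1,\dots,w_l,C_l$ in $H_U$ with $C_0=C_U$ and $C_l\subseteq H_\beta$. Choose radii
$$\varepsilon>r_1>\dots>r_l>r_{l+1}=0 .$$
For $1\le i\le l$, send the points of $\beta$ at distance $r_i$ from $x$ to $w_i$, and those at a distance in $(r_{i+1},r_i)$ to a point of $C_i$. Send the remaining points of $U$ to a point of $C_U$.

If $U$ is thick, all links are reflexive. If $U$ is thin, each sphere meets $\beta$ in a single point. Together with (P2), this gives (S1).

Every point of a sphere is a limit of both adjacent layers, and $U\subseteq X_H$ for all blocks $H\subseteq H_U$. So (S2) holds outside $P$.

Let $x\in P$ and let $H$ be a component of $R(g(x))$. Choose a branch $\beta\subseteq U$ at $x$ such that $H_\beta$ meets $H^*$. Then $H_\beta\subseteq H$ and $\deg H=\deg H_\beta\le k_U$. So the innermost layer of $\beta$ lies in $O_g(H)$, which gives (S2) at $x$. Finally, (S3) follows from (P1) and (P3). ∎

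**Theorem 7.3.** The logic $\mathbf{Ld}_{\ne}(X)$ is finitely axiomatizable iff $X$ has no free edge. If $X$ has a free edge, the logic has no axiomatization in finitely many variables. The latter conclusion also holds for $\mathbf{Ld}_{\ne}(\mathbb R)$.

*Proof.* **(a) Suppose that there is no free edge.** Then all points outside $S$ have degree 1. Let $n$ be the total number of branches at the vertices. With new variables $z_i$, the space $X$ validates
$$\Lambda_0=\mathbf{DT_1}+\Box Ku+Ku_n+AC_n+\neg\bigwedge_{i=0}^n\langle\exists\rangle(Q_i\wedge\neg Ku(z_i)).$$

Let $F$ be admissible for $\Lambda_0$, and let $J$ be its set of points of degree at least 2. By Lemma 4.2, these points have no predecessors and have degree at most $n$. The last axiom gives $|J|\le n$, by the substitutions in the proof of that lemma.

Let $V$ be the set of components of $W-J$. Each of them is a component of $W$ or contains a component of some $R(j)$ with $j\in J$. So $|V|\le n+n^2$. Let $B_j$ be the set of components of $R(j)$, and let $v(b)\in V$ contain $b\in B_j$.

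Take variables $y_a$ for $a\in V\cup J$, and an exclusive family $(Q_{jb})_{b\in B_j}$ for each $j\in J$. Let $\chi(F)$ be the conjunction of all $\langle\exists\rangle y_a$ and of the following formulas, each prefixed by $[\forall]$:

* exactly one $y_a$ is true;
* $y_v\to\Box y_v$, for $v\in V$;
* $y_j\to\Box\bigvee_{b\in B_j}\overline\Box(Q_{jb}\wedge y_{v(b)})$ and $y_j\to\bigwedge_{b\in B_j}\Diamond Q_{jb}$, for $j\in J$;
* $y_j\to[\ne]\neg y_j$ for $j\in J\cap N$, and $y_j\to\langle\ne\rangle y_j$ for $j\in J-N$.

Up to renaming of variables there are only finitely many formulas $\chi(F)$. Let $\Lambda$ extend $\Lambda_0$ by the negations of those that are unsatisfiable in $X$. Then $\Lambda$ is finitely axiomatized and valid in $X$. By Proposition 4.3, it remains to prove that $X\twoheadrightarrow F$ for every $F$ admissible for $\Lambda$.

In a $\Lambda$-model of $\delta(F)$, the instance of $\chi(F)$ with $y_a:=p_a$ and $q_{jb}:=p_b$ is true. So $\neg\chi(F)\notin\Lambda$, and some valuation satisfies $\chi(F)$ in $X$. Under it, each $y_v$ defines a nonempty open set $Y_v$. Each $y_j$ holds only at points of degree at least 2, hence only at vertices.

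For the nominals $u\in v$, where $v\in V$, choose distinct points $x_u\in Y_v-S$. Let $P$ consist of these points and $S$. Every piece $U$ lies in a single $Y_v$. Put $H_U=v-N$, which is a block of degree 1. Label the points and branches as follows.

* Send $x_u$ to $u$, and label its branch by $R(u)$.
* Send a vertex in $Y_v$ to some $w\in v\cap\mathrm{Max}$, and label all its branches by $R(w)$.
* Send a vertex satisfying $y_j$ to $j$. Each small branch at this vertex is connected, so a single formula $Q_{jb}\wedge y_{v(b)}$ holds throughout it. Label that branch by $b$. Every $b\in B_j$ occurs.

This is a plan, so $X\twoheadrightarrow F$.

**(b) Suppose that there is a free edge.** Fix $m\ge1$, and put $n=2^m+1$ and $t=|S|+1$. Let $F$ consist of reflexive maximal singletons $c,a_1,\dots,a_t$ and nominals $u_{ij}$, for $1\le i\le t$ and $1\le j\le n$, with
$$R(u_{ij})=\{c,a_i\}.$$

Suppose that $f:X\to W$ is a dd-morphism. The sets $Z_i=f^{-1}\{a_i,u_{i1},\dots,u_{in}\}$ are closed and disjoint, so some $Z_i$ misses $S$. The map $f$ is constant on each thick piece of $X-S$, since all blocks of degree 1 are singletons. The closure of a piece contains a vertex, so $Z_i$ misses the thick pieces.

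Thus $Z_i$ is a compact subset of the union of the open free edges. Membership in $Z_i$ switches exactly at the $n$ preimages of the $u_{ij}$. But it switches an even number of times on each edge, whereas $n$ is odd. So $X\not\twoheadrightarrow F$. By Theorem 5.3, the formula $\neg\delta(F)$ belongs to $\mathbf{Ld}_{\ne}(X)$, and it is refuted in $F$.

Now consider any valuation of $m$ variables in $F$. For each $i$, two of the points $u_{ij}$ agree on these variables. Merge them into one point that is not a nominal. This gives a p-morphism of models onto a frame $F'$.

We have $X\twoheadrightarrow F'$. Indeed, take disjoint closed segments inside a free edge, $(n+1)/2$ of them for each $i$. Send their interiors to $a_i$. Of their $n+1$ ends, send three to the merged point, and the others bijectively to the remaining $u_{ij}$. Send the rest of $X$ to $c$.

Hence every $m$-variable formula of $\mathbf{Ld}_{\ne}(X)$ is valid in $F$, so these formulas do not axiomatize the logic. Finally, $\mathbb R$ has the same logic as $[0,1]$ by Theorem 6.2. ∎

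## 8. Complexity

Fix a formula $\varphi$, and let $\Sigma$ consist of its subformulas and their negations. For the moment, treat the formulas $[\ne]\psi$ as additional variables.

A *type* is a subset of $\Sigma$ respecting the Boolean connectives. Put $t^\Box=\{\psi:\Box\psi\in t\}$, and call $t$ *reflexive* if $t^\Box\subseteq t$. A set $T$ of types *serves* $t$ if for every $\Box\psi\in\Sigma-t$ some member of $T$ omits $\psi$. The letter $r$, with or without indices, denotes reflexive types.

Fix $k\in\{1,2\}$. For $\Theta\subseteq\Sigma$, a *$\Theta$-structure* is a finite serial transitive $\Box$-model in which all degrees are at most $k$ and $\Theta$ is true everywhere. Define two predicates.

* $\mathrm{Con}_k(\Theta,t,r)$ means that some connected $\Theta$-structure realizes $t$ and $r$.
* $\mathrm{Root}_k(\Theta,t,r,r')$ means that, in some $\Theta$-structure, a point of type $t$ has successors of types $r$ and $r'$.

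Two $\Theta$-structures with points $x,x'$ of the same reflexive type can be *glued*. Take their disjoint union, and add a reflexive point that sees the cones of $x$ and $x'$ and has the valuation of $x$. The new point has the type of $x$ and degree 1. The old structures remain generated substructures.

**Lemma 8.1.** $\mathrm{Con}_k$ is decidable in space polynomial in the length of $\varphi$.

*Proof.* We establish three equivalences.

(1) $\mathrm{Con}_k(\Theta,t,r)$ holds iff there are $l\ge1$, types $t_1=t,t_2,\dots,t_l$ and reflexive types $r_0,\dots,r_l=r$ such that $\mathrm{Root}_k(\Theta,t_i,r_{i-1},r_i)$ holds for all $i$.

For "if", glue the witnessing cones. For "only if", first make the point of type $r$ reflexive. This changes no types and increases no degrees. Take a path from the point of type $t$ to that point. Consecutive points of the path have a common reflexive successor, which supplies $r_i$.

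Next, $\mathrm{Root}_k(\Theta,t,r,r')$ is false unless $\Theta\subseteq t$. Assume this inclusion and put $\Theta'=\Theta\cup t^\Box$.

(2) Let $t$ be non-reflexive. Then $\mathrm{Root}_k(\Theta,t,r,r')$ holds iff, for some $r_1,\dots,r_k$, the set
$$\{s:\mathrm{Con}_k(\Theta',s,r_i)\text{ for some }i\}$$
contains $r,r'$ and serves $t$.

For "only if", choose the $r_i$ in the components of the successor set, with repetitions if necessary. For "if", glue the witnesses for each $r_i$ into one connected structure. Then put an irreflexive point, with the valuation given by $t$, below the disjoint union of these structures.

(3) Let $t$ be reflexive. Let $T_0$ consist of the types $s\supseteq\Theta'$ with $s^\Box=t^\Box$. Let $T_1$ consist of the types $s$ such that $s^\Box\supsetneq t^\Box$ and $\mathrm{Root}_k(\Theta',s,r'',r'')$ holds for some $r''$. Then $\mathrm{Root}_k(\Theta,t,r,r')$ holds iff $T_0\cup T_1$ contains $r,r'$ and serves $t$.

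For "only if", all successors of a point of type $t$ have types in $T_0\cup T_1$. For "if", make $T_0$ into a cluster, and put it below $\Theta'$-structures realizing the members of $T_1$.

In (2) and (3), induction on formulas shows that the new points have the intended types.

These equivalences define a recursive algorithm. From one nested call of $\mathrm{Root}_k$ to the next, the pair $(|\Theta|,|t^\Box|)$ increases lexicographically. So the recursion depth is at most $(|\Sigma|+1)^2$. Each level enumerates types or solves the reachability problem in (1). The latter takes polynomial space by Savitch's algorithm, as in [KPWZ]. ∎

**Theorem 8.2.** The dd-logic of every compact polyhedron without isolated points is PSPACE-complete. In particular, $\mathbf{DT_1CK}$ is PSPACE-complete.

*Proof.* Consider a set $P\supseteq S$ with $|P|\le|S|+2|\Sigma|+1$, types $t_x$ for $x\in P$, and reflexive types $r_\beta$ for the branches at these points. For $[\ne]\psi\in\Sigma$ put
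$$P_\psi=\{x\in P:\psi\notin t_x\}.$$
Let $\Theta$ consist of the following formulas, for all such $\psi$: the formula $[\ne]\psi$ if $P_\psi=\varnothing$; the formula $\neg[\ne]\psi$ if $P_\psi\ne\varnothing$; and the formula $\psi$ if $|P_\psi|\le1$.

We claim that $\varphi$ is satisfiable in $X$ iff these data can be chosen so that:

* (T1) $\varphi$ belongs to some $t_x$, and $[\ne]\psi\in t_x$ iff $P_\psi\subseteq\{x\}$;
* (T2) for each $x\in P$, the sets $T_\beta=\{s:\mathrm{Con}_{k_U}(\Theta\cup t_x^\Box,s,r_\beta)\}$, for the branches $\beta\subseteq U$ at $x$, are nonempty, and their union serves $t_x$;
* (T3) $\mathrm{Con}_{k_U}(\Theta,r_\beta,r_{\beta'})$ holds whenever $\beta,\beta'$ lie in the same piece $U$.

Suppose that $\varphi$ is satisfiable. By Theorem 5.3, it is satisfied under a valuation pulled back along a dd-morphism $f$ onto a finite frame. Put into $P$ the vertices and a point satisfying $\varphi$. For each $[\ne]\psi\in\Sigma$, add two points refuting $\psi$, or all such points if there are fewer than two. Then $\Theta$ holds outside $P$. Let $t_x$ be the type of $x$, and let $r_\beta$ be the type of a reflexive point of $f(\beta)$. Condition (T1) holds. For sufficiently small branches, the blocks $f(\beta)$ and $f(U)$ witness (T2) and (T3).

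Conversely, suppose that (T1)–(T3) hold. For each branch $\beta\subseteq U$ at $x$, gluing gives a connected $(\Theta\cup t_x^\Box)$-structure $H_\beta$ of degree at most $k_U$ that realizes $r_\beta$ and all of $T_\beta$. By (T3), further gluing gives a connected $\Theta$-structure $H_U$ of degree at most $k_U$ that contains all $H_\beta$ with $\beta\subseteq U$ as generated substructures.

To the disjoint union of the $H_U$ add the points $x\in P$ as nominals. Give $x$ the valuation prescribed by $t_x$, and let it see the union of the $H_\beta$ over the branches at $x$. By (T2), $x$ has type $t_x$. By (T1), the definition of $\Theta$ and induction on formulas, the variables $[\ne]\psi$ receive their intended truth values. So the resulting frame satisfies $\varphi$. It has a plan on $X$ by construction, and the claim follows from Proposition 7.2.

Only the incidence structure of $P$ matters, so the data have polynomial size. Lemma 8.1 now gives the upper bound.

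For the lower bound, the logic of $\overline\Box$ in $X$ is $\mathbf{S4}$ [MT], which is PSPACE-hard [La]. Naming subformulas by new variables keeps the translation polynomial. Finally, $\mathbf{DT_1CK}$ is the logic of a solid triangle by Theorem 5.1. ∎

## 9. Continua without the finite model property

By Theorem 5.1, all connected spaces validating $Ku_1$ have the same logic. We now show that this fails badly for $Ku_2$, and that tameness cannot be omitted from Theorem 5.3.

**Theorem 9.1.** The compact, connected, locally connected subspaces of $\mathbb R^3$ validating $\mathbf{DT_1CK_2}$ have continuum many dd-logics without the fmp. In particular, some of these logics are undecidable.

*Proof.* Let $K$ be a nonempty compact subset of one side of the unit square, with its isolated points dense in $K$. Put
$$X_K=\{(z,\pm\rho(z,K)):z\in[0,1]^2\}.$$
This space consists of two squares glued along $K$. It is a locally connected continuum. All degrees are at most 2, and the points outside $K$ have degree 1. The set $X_K-K$ is dense and has two components. Consider the formula
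$$\theta=\langle\exists\rangle\partial p\wedge[\forall](\partial p\to\overline\Diamond\neg Ku(p)).$$

If $p$ defines one component of $X_K-K$, then $\partial p$ defines $K$, and $Ku(p)$ fails at the isolated points of $K$. So $\theta$ is satisfiable.

Conversely, suppose that $\theta$ is true. Then $\partial p$ holds only in $K$, so the truth value of $p$ is constant on each component of $X_K-K$. Since $Ku(p)$ fails somewhere, both $p$ and $\neg p$ have interior points. Hence the two constants differ, and $\partial p$ defines $K$.

For a variable-free $\Box$-formula $\psi$, let $\psi^\partial$ be its relativization to $\partial p$. We have shown that
$$\theta\to\langle\exists\rangle(\partial p\wedge\psi^\partial)\ \text{ is valid in }X_K\quad\text{iff}\quad\psi\text{ is satisfiable in }K.\tag{$*$}$$

Put
$$\alpha_n=\Diamond^n\top\wedge\neg\Diamond^{n+1}\top,\qquad \gamma_n=\Diamond^{n+2}\top\wedge\Diamond\alpha_n\wedge\neg\Diamond\alpha_{n+1}.$$
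The formula $\alpha_n$ defines the points of Cantor–Bendixson rank $n$. For $n\ge1$ obtain $K_n$ from the Cantor set by inserting a copy of the ordinal $\omega^n+1$ into each bounded gap. The inserted points satisfy no $\gamma_m$, and the points of the Cantor set satisfy $\gamma_m$ iff $m=n$.

For an infinite set $I$ of positive integers, let $K_I$ consist of disjoint shrinking copies of the $K_n$, $n\in I$, converging to one additional point. That point satisfies every $\Diamond\alpha_m$, and hence no $\gamma_m$. So $\gamma_n$ is satisfiable in $K_I$ iff $n\in I$. By $(*)$, the spaces $X_{K_I}$ have pairwise different logics.

All the $\alpha_n$ are satisfiable in $K_I$, and their relativizations are pairwise incompatible. By $(*)$, any Kripke frame that validates $\mathbf{Ld}_{\ne}(X_{K_I})$ and satisfies $\theta$ is infinite. So these logics lack the fmp. ∎

## 10. Concluding remarks

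**Axiomatization.** The results answer several questions from [KS, Section 12]. Theorems 6.2 and 7.3 settle Question 1 for the dd-logic of $\mathbb R$. Corollary 6.3 proves the conjecture in Question 2, with the complexes chosen so that $Ku_2$ is valid. Sections 7 and 8 cover the one-dimensional complexes of Question 3. Theorem 8.2 gives the complexity of the dd-logic of $\mathbb R^n$ asked for in Question 10.

**Open questions.** For a general polyhedron with free edges, our axioms form a recursive family of frame formulas. We do not know a description as short as that in Theorem 6.2. We have also not considered adding the tangled modalities of [GH17] to the dd-language. Finally, it would be interesting to find the exact boundary of the fmp between the tame spaces and the continua of Section 9.
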